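\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathbb S^{2}}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\brak}[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\id}{id}

\newtheoremstyle{theoremm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{theoremm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheoremstyle{remarkk}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{remarkk}
\newtheorem*{rem}{Remark}

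\begin{document}

\title{Fuchsian groups as subgroups of the sphere braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{Let $G$ be a finitely generated discrete subgroup of $\SL_2(\R)$. We prove that $G$ embeds in some sphere braid group $B_n(\St)$ if and only if its image in $\PSL_2(\R)$ is not one of the three triangle groups $(2,4,6)$, $(2,6,6)$ and $(2,6,10)$. Further, finite order braids with prescribed rotation angles and trivial product exist, for a suitable number of strings, precisely when matrices with these angles and trivial product exist in $\SU(2)$.}
\end{abstract}

The braid groups $B_n(\St)$ of the sphere were first considered by Zariski~\cite{Z}, and their algebraic study was begun by Fadell and Van Buskirk~\cite{FvB}. In contrast with Artin's braid groups they have torsion, of which the Dirac string trick is the best known manifestation. We start by collecting the facts about this torsion that will be needed. Throughout, $n\geq 3$.

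Let $\sigma_1,\ldots,\sigma_{n-1}$ be the usual generators of $B_n(\St)$. The full twist $T_n=(\sigma_1\cdots\sigma_{n-1})^n$ is central, and is the only involution. The quotient $B_n(\St)/\ang{T_n}$ is the mapping class group $\Mod(\St,n)$ of the sphere with $n$ marked points. Let $\Ho$ be the group of orientation-preserving homeomorphisms of $\St$. By Kneser's theorem~\cite{Kn}, its universal covering group $\Ht$ is a double covering, in which the preimage of $\SO(3)$ is $\SU(2)$. If $X\subset\St$ has $n$ points, the evaluation fibration identifies $B_n(\St)$ with the group of path components of the setwise stabiliser of $X$ in $\Ht$, and $T_n$ with the class of $-I$ (cf.~\cite{FM}).

Let $\theta\in[0,1]$. We say that a matrix of $\SU(2)$ has \emph{angle} $\theta$ if its eigenvalues are $e^{\pm i\pi\theta}$. A braid $\beta$ has \emph{angle} $\theta$ if it has a representative that is conjugate in $\Ht$ to such a matrix. In this case, $\beta$ is freely homotopic to a loop $t\mapsto e^{2\pi i\theta t}Y$, where $Y\subset\C\cup\brak{\infty}$ is a set of $n$ points that is invariant under multiplication by $e^{2\pi i\theta}$. Let $\nu\in\brak{n-1,n}$ be the number of points of $Y\cap\C$. Moving the orbits in $Y\setminus\brak{0,\infty}$ to the vertices of a regular polygon, we see that $\beta$ is conjugate to
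\begin{equation}\label{eq:words}
(\sigma_1\cdots\sigma_{\nu-1})^{\theta\nu}\quad\text{or}\quad(\sigma_1\cdots\sigma_{\nu-2}\sigma_{\nu-1}^2)^{\theta(\nu-1)},
\end{equation}
according as $0\notin Y$ or $0\in Y$. Murasugi's classification~\cite{M} says that the braids that have an angle are exactly those of finite order. If $\beta$ has angle $\theta$ then $\theta$ is rational, its denominator is the order of $\beta$ in $\Mod(\St,n)$, and $T_n\beta$ has angle $1-\theta$. Set $\alpha_0=\sigma_1\cdots\sigma_{n-1}$. If $\theta\in\brak{0,1}$, or if the permutation of $\beta$ has no fixed point, then $\beta$ is conjugate to $\alpha_0^{n\theta}$.

Which groups with torsion occur as subgroups of the sphere braid groups? Answering a question of R.~Brown, Gon\c{c}alves and Guaschi showed that $B_n(\St)$ contains the quaternion group exactly when $n$ is even, and that $\alpha_0$ always lies in a dicyclic subgroup of order $4n$, in which it is conjugate to its inverse~\cite{GG1}. They went on to classify the finite subgroups~\cite{GG2} (see~\cite{St} for $\Mod(\St,n)$), and, up to finitely many cases, the virtually cyclic subgroups~\cite{GG3}. As $n$ varies, the finite groups that occur are the finite subgroups of $\SU(2)$. The non-cyclic ones are the \emph{binary triangle groups}
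\[
\Delta^{*}(p,q,r)=\ang{x,y,z \mid x^p=y^q=z^r=xyz,\ (xyz)^2=1}
\]
for which $1/p+1/q+1/r>1$. It is thus natural to ask what happens when the geometry is hyperbolic rather than spherical.

In the absence of torsion the answer is known. Orientable surface groups embed in right-angled Artin groups~\cite{CW}, and these embed in Artin pure braid groups~\cite{KK}. A wreath product construction, such as that used by Bridson for closed surfaces~\cite{Br}, then deals with Fuchsian groups that map to a finite subgroup of $\SO(3)$ with torsion-free kernel. But it says nothing about the triangle group $(2,3,7)$, for example, which has no non-trivial finite quotient in $\SO(3)$. The purpose of this paper is to settle the question for all Fuchsian groups.

\begin{thm}\label{th:embed}
Let $F$ be a finitely generated discrete group of orientation-preserving isometries of the hyperbolic plane, the Euclidean plane or the sphere. Let $G$ be a central extension of $F$ by $\Z_2$ that has only one involution, for instance the preimage of $F$ in $\SL_2(\C)$.
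\begin{enumerate}[(a)]
\item\label{it:yes} Suppose that $F$ is not one of the triangle groups $(2,4,6)$, $(2,6,6)$ and $(2,6,10)$. Then there exists $n_0$ such that for every multiple $n$ of $n_0$, $G$ embeds in $B_n(\St)$ and $F$ embeds in $\Mod(\St,n)$.
\item\label{it:no} If $F$ is one of these three groups then for all $n$, $G$ does not embed in $B_n(\St)$ and $F$ does not embed in $\Mod(\St,n)$.
\end{enumerate}
\end{thm}

In particular, all but three of the groups $\Delta^{*}(p,q,r)$, where $p,q,r\geq 2$, are subgroups of sphere braid groups. Both parts of Theorem~\ref{th:embed} rest on the following result, which says that the torsion classes of the sphere braid groups multiply by the same rule as the conjugacy classes of $\SU(2)$.

\begin{thm}\label{th:angles}
Let $\theta_1,\ldots,\theta_k\in[0,1]$ be rational. The following are equivalent.
\begin{enumerate}[(a)]
\item\label{it:braid} For some $n$, there exist $\beta_1,\ldots,\beta_k\in B_n(\St)$ of angles $\theta_1,\ldots,\theta_k$ such that $\beta_1\cdots\beta_k=1$.
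\item\label{it:su} There exist $u_1,\ldots,u_k\in\SU(2)$ of angles $\theta_1,\ldots,\theta_k$ such that $u_1\cdots u_k=I$.
\item\label{it:ineq} For every subset $J\subseteq\brak{1,\ldots,k}$ of odd cardinality,
\begin{equation}\label{eq:ineq}
\sum_{j\in J}(1-\theta_j)+\sum_{j\notin J}\theta_j\geq 1.
\end{equation}
\end{enumerate}
If these conditions hold, there exists $n_0$ such that~(\ref{it:braid}) is satisfied for every multiple $n$ of $n_0$, with $\beta_j$ conjugate to $\alpha_0^{n\theta_j}$ for all $j$.
\end{thm}

The equivalence of~(\ref{it:su}) and~(\ref{it:ineq}) is a theorem of Biswas~\cite{Bi} (see also~\cite{MP}), and we shall use it freely. Entov obtained analogous necessary conditions for Hamiltonian diffeomorphisms~\cite{En}. The difficulty in passing from~(\ref{it:su}) to~(\ref{it:braid}) is that the $u_j$ usually generate a dense subgroup of $\SU(2)$, and so leave no finite set invariant. We approximate the rotations by homeomorphisms that do preserve a finite set, an idea that goes back to Lax~\cite{La}. This introduces an error in the relation. We push the error into small caps about the poles of three half-turns, and then absorb it by replacing each half-turn by a map that turns only the belt between its two caps. The passage from~(\ref{it:braid}) to~(\ref{it:ineq}) uses a genus bound for surfaces in a $4$-manifold.

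We begin with the construction, for which we need two lemmas. In these lemmas and in the proof of Proposition~\ref{pr:three}, $n$ tends to infinity through some set of integers. Finite sets and homeomorphisms depend on $n$, and statements about them are to hold for all large $n$. Surfaces, neighbourhoods and other subsets are independent of $n$ unless the contrary is stated. A homeomorphism is \emph{small} if it tends uniformly to the identity, and is \emph{supported in} $U$ if it is the identity outside $U$. A finite subset $Y$ of a compact surface with area measure $\mu$ is \emph{equidistributed} if $\frac1n\sum_{y\in Y}\delta_y$ converges weakly to $\mu$. The area of $\St$ is normalised to be~$1$.

\begin{lem}\label{le:match}
Let $A$ be a compact, connected Riemannian surface with piecewise smooth boundary. Let $Y$ and $Y'$ be equidistributed subsets of $A$ of the same cardinality that lie in its interior. Then there is a small homeomorphism of $A$ that sends $Y$ to $Y'$, and that is the identity on a neighbourhood (depending on $n$) of $\partial A$.
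\end{lem}

\begin{proof}[\textsc{Proof}]
By a diagonal argument, it suffices to fix $\epsilon>0$ and to find, for large $n$, such a homeomorphism that moves no point by more than $8\epsilon$. Choose a piecewise smooth triangulation of $A$ of mesh less than $\epsilon$. After an arbitrarily slight perturbation, we may suppose that $Y$ and $Y'$ avoid the edges. Each triangle $t$ contains $n\mu(t)+o(n)$ points of each set. Take a spanning tree of the dual graph. The numbers of points in every triangle may be made to agree by transferring $o(n)$ points of $Y$ across each edge of the tree, and for large $n$ we may use disjoint subsets of $Y$ for the different edges. Each transfer is realised by a homeomorphism that has compact support in the interior of the union of two triangles and fixes the remaining points. The edges of the tree may be coloured with three colours so that adjacent edges have different colours, and transfers of the same colour may be carried out simultaneously. These three rounds move points by at most $6\epsilon$. A last homeomorphism, with compact support in the interiors of the triangles, sends the resulting set to $Y'$.
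\end{proof}

\begin{lem}\label{le:frag}
Let $X\subset\St$ be equidistributed, let $x$ be a small homeomorphism of $\St$ that preserves $X$, and let $\epsilon>0$. Then $x$ is a product of a fixed finite number of small homeomorphisms, each of which preserves $X$ and is supported in a set of diameter less than $\epsilon$.
\end{lem}

\begin{proof}[\textsc{Proof}]
We use the following consequence of~\cite[Theorem~5.1]{EK}. If $O$ is an open neighbourhood of a compact set $L\subset\St$, and if embeddings of $O$ in $\St$ converge uniformly to the inclusion, then their restrictions to $L$ extend to a small homeomorphism of $\St$.

Let $U$ and $V$ be compact subsurfaces of $\St$ such that $U\cap V$ is a connected surface with piecewise smooth boundary. Suppose that $x$ is supported in $U_0\cup V_0$, where $U_0$ and $V_0$ are compact subsets of the interiors $U^\circ$ and $V^\circ$ respectively. We claim that $x$ is the product of two small homeomorphisms that preserve $X$, one supported in $U$ and the other in $V$. The map that equals $x$ outside $V_0$ and equals the identity outside $U_0$ is well defined. For large $n$ it embeds a fixed neighbourhood of $L=\St\setminus(U^\circ\cap V^\circ)$, since two points with the same image are close, and so lie either both outside $V_0$ or both outside $U_0$. Extend its restriction to $L$ to a small homeomorphism $f$, and set $g=f^{-1}x$. Then $f$ is supported in $U^\circ$ and $g$ in $V^\circ$. The set $Y=g(X)=f^{-1}(X)$ is equidistributed, and coincides with $X$ outside $U^\circ\cap V^\circ$. By Lemma~\ref{le:match}, there is a small homeomorphism $h$ supported in $U\cap V$ for which $h(Y)=X$. The factorisation $x=(fh^{-1})(hg)$ proves the claim.

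First apply the claim to two slightly enlarged hemispheres. In a stereographic chart, each of the two factors is supported in a rectangle. Cut this rectangle in half, enlarge both halves slightly, and apply the claim again. Finitely many such steps yield the result.
\end{proof}

\begin{prop}\label{pr:three}
Let $u_1,u_2,u_3\in\SU(2)$ have rational angles $\theta_1,\theta_2,\theta_3$ with denominators $m_1,m_2,m_3$. Suppose that $u_1u_2u_3=I$, and that the $u_j$ generate an infinite group. Then for every sufficiently large multiple $n$ of $2\operatorname{lcm}(m_1,m_2,m_3)$, there are conjugates $\beta_j$ of $\alpha_0^{n\theta_j}$ in $B_n(\St)$ such that $\beta_1\beta_2\beta_3=1$.
\end{prop}

\begin{proof}[\textsc{Proof}]
Indices are taken modulo $3$, and $n$ runs through the multiples of $2\operatorname{lcm}(m_1,m_2,m_3)$. Let $r_j\in\SO(3)$ be the image of $u_j$. If the $r_j$ preserved a common axis then either none or two of them would reverse it, and they would generate a finite cyclic or dihedral group. So they generate a dense subgroup of $\SO(3)$, and each is non-trivial. Let $s_2$ be the half-turn about the line perpendicular to the axes of $r_1$ and $r_2$. Then $s_1=r_1s_2$ and $s_3=s_2r_2$ are also half-turns, and
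\[
r_j=s_js_{j+1}\quad\text{for all $j$.}
\]
Let $\Gamma=\ang{s_1,s_2,s_3}$. All of its orbits in $\St$ are dense. We call the two fixed points of $s_j$ its \emph{poles}. The group $D_j=\ang{s_j,s_{j+1}}$ is dihedral of order $2m_j$, and the images under $D_j$ of the poles of $s_j$ and $s_{j+1}$ form a set $O_j$ of $2m_j$ points on the equator of $r_j$.

\smallskip
\emph{Step 1: the caps.} By Schur's theorem on periodic linear groups, $\Gamma$ contains a rotation $w$ of infinite order. Write $w=s_{i_q}\cdots s_{i_1}$. For $Q\in\St$, let $\ell(Q)$ be the closure of $\brak{w^lQ \mid l\geq0}$. This is a circle, unless $Q$ is fixed by $w$. Say that $Q$ is \emph{generic} if it is not fixed by $w$, and if none of the circles $s_{i_l}\cdots s_{i_1}\ell(Q)$, $0\leq l<q$, contains one of the six poles. All points outside a finite union of circles are generic. So for each pole $P$ we may choose a shortest word $v_P$ in the $s_j$ such that $v_PP$ is generic.

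Starting from $P$, apply the letters of $v_P$ one at a time, and then the letters of $w$ over and over again. There exists $\kappa>0$ such that at every stage, the current point is at distance at least $\kappa$ from the poles of the letter about to be applied. Indeed, no letter of $v_P$ fixes the current point, by minimality, and thereafter the point remains on finitely many circles that avoid the poles. We take $\kappa$ to work for all six poles, and to be smaller than the distance from each $v_PP$ to the fixed points of $w$.

If $\phi\in\Ho$, conjugation by a lift of $\phi$ to $\Ht$ does not depend on the lift. Hence $(\phi_1,\phi_2,\phi_3)\mapsto\prod_j\phi_ju_j\phi_j^{-1}$ is a continuous map from $\Ho^3$ to $\Ht$, whose value at the identity is $I$. We may thus fix $\eta>0$ such that:
\begin{enumerate}[(i)]
\item\label{it:disj} for each $j$, the closed discs of radius $\eta$ about the points of $O_j$ are disjoint;
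\item\label{it:kappa} $2\eta<\kappa$;
\item\label{it:sign} if no $\phi_j$ moves a point by more than $3\eta$ then $\prod_j\phi_ju_j\phi_j^{-1}\neq-I$.
\end{enumerate}
The open discs of radius $\eta$ about the poles of $s_j$ are the \emph{caps} of $s_j$. Let $C_j$ be the union of their two boundary circles, and let $A_j$ be the open annulus between these circles, the \emph{belt} of $s_j$.

\smallskip
\emph{Step 2: an approximate solution.} Let $c_n$ be the integer part of $n/2$ times the area of a cap. For each $j$, choose an equidistributed set $X_j$ of $n$ points that is a union of free $D_j$-orbits, avoids the boundaries of the discs in~(\ref{it:disj}), and has exactly $2c_n$ points in each of these discs. This may be done by placing points in fundamental domains, since the stabiliser of each disc is of order $2$, and $2m_j$ divides $n-4m_jc_n$. Both $X_{j-1}$ and $X_j$ are invariant under $s_j$. Set $X=X_3$.

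Say that a triple $(h_1,h_2,h_3)$ of small homeomorphisms of $\St$ is \emph{admissible} if for each $j$:
\begin{itemize}
\item $h_j(X_{j-1})=X_j$;
\item $h_j$ is the identity on a neighbourhood (depending on $n$) of $C_j$;
\item $h_j$ commutes with $s_j$ on the belt $A_j$.
\end{itemize}
No symmetry is required in the caps. The \emph{error} of the triple is $\mathcal E=h_3h_2h_1$, which is small and preserves $X$. Admissible triples exist. To construct $h_j$, apply Lemma~\ref{le:match} to the closure of each cap of $s_j$ and to the annulus $\overline{A_j}/\ang{s_j}$, and lift the homeomorphism of the annulus to a small homeomorphism of $\overline{A_j}$.

\smallskip
\emph{Step 3: there is an admissible triple whose error is the identity.} Let $x$ be a small homeomorphism that preserves $X$. Call $x$ \emph{available} if, whenever $\mathcal E$ is the error of an admissible triple, so is $\mathcal Ex$. A product of available homeomorphisms is available. Call $Q\in\St$ \emph{good} if it has an open neighbourhood $U$ such that every small homeomorphism that preserves $X$ and is supported in $U$ is available. It suffices to show that all points are good. For then Lemma~\ref{le:frag}, applied with a Lebesgue number of the covering by these neighbourhoods, shows that the inverse of any error is available.

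Given an admissible triple with error $\mathcal E$, set $p_1=\id$, $p_2=h_1$ and $p_3=h_2h_1$, so that $p_j(X)=X_{j-1}$. Replacing $h_j$ by $h_jy$ changes $\mathcal E$ into $\mathcal E\,p_j^{-1}yp_j$. If $x$ is small and preserves $X$, then $y=p_jxp_j^{-1}$ is small and preserves $X_{j-1}$. If $x$ is supported in $U$, then $y$ is supported in any prescribed neighbourhood of $\overline U$. This has two consequences.

First, \emph{every point of a cap of $s_j$ is good}. Indeed, if $\overline U$ lies in the cap, then replacing $h_j$ by $h_jy$ gives an admissible triple with error $\mathcal Ex$.

Secondly, \emph{if $Q\in A_j$ and $s_jQ$ is good then $Q$ is good}. Let $U'$ be a neighbourhood of $s_jQ$ as in the definition. Choose a neighbourhood $U$ of $Q$ such that $\overline U\subset A_j$, $\overline U\cap s_j\overline U=\varnothing$ and $s_j\overline U\subset U'$, and let $x$ be supported in $U$. Then $y'=s_jys_j$ also preserves $X_{j-1}$. As $y$ and $y'$ have disjoint supports, $yy'$ commutes with $s_j$. So replacing $h_j$ by $h_jyy'$ gives an admissible triple with error $\mathcal Exx'$, where $x'=p_j^{-1}y'p_j$ is small, preserves $X$ and is supported in $U'$. Since $x'^{-1}$ is available, $\mathcal Ex$ is the error of an admissible triple, as required.

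The set $K$ of points that are not good is therefore closed, avoids the caps, and satisfies
\begin{equation}\label{eq:bad}
s_j(K\setminus C_j)\subseteq K\quad\text{for all $j$.}
\end{equation}
Let $C=C_1\cup C_2\cup C_3$. If some point of $K$ had a $\Gamma$-orbit disjoint from $C$, then by~\eqref{eq:bad} this dense orbit would lie in $K$, which is absurd. So $K\subseteq\Gamma C$. Suppose that $K\neq\varnothing$. Applying~\eqref{eq:bad} along a shortest word that takes a point of $K$ into $C$, we find a point $Q\in K$ at distance $\eta$ from some pole $P$. Apply to $Q$ the letters of $v_P$, and then those of $w$ repeatedly. The current point stays at distance $\eta$ from the corresponding image of $P$. By~(\ref{it:kappa}), it does not lie on $C_j$ when $s_j$ is about to be applied, and so it stays in $K$. Hence $K$ contains the circle $\ell(v_PQ)$. By~(\ref{it:kappa}) again, this circle is at distance greater than $\eta$ from both of its centres. It thus differs from each of the countably many circles that make up $\Gamma C$, and meets each of them in at most two points. This contradicts $K\subseteq\Gamma C$. So $K$ is empty, which completes Step~3.

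\smallskip
\emph{Step 4: turning the belts.} Take an admissible triple with $h_3h_2h_1=\id$. We now fix $n$ so large that this triple is defined and that no $p_j$ moves a point by more than $\eta$. Choose $\eta'<\eta$ so close to $\eta$ that, for each $j$, the points at distance between $\eta'$ and $\eta$ from a pole of $s_j$ are fixed by $h_j$ and do not belong to $X_{j-1}\cup X_j$. Let $f\colon[0,\eta]\to[0,\pi]$ be continuous, with $f=\pi$ on $[0,\eta']$ and $f(\eta)=0$. For a function $a\colon O_j\to\Z$, let $\tau(a)$ be the homeomorphism that rotates the circle of radius $d\leq\eta$ about each $P\in O_j$ anticlockwise by $a(P)f(d)$, and that is the identity elsewhere. Then $\tau(a+a')=\tau(a)\tau(a')$ and $r_j\tau(a)r_j^{-1}=\tau(a\circ r_j^{-1})$.

We attach a sign $\pm1$ to each of the six poles. Let $\epsilon_j$ be the function that is equal to this sign at the poles of $s_j$ and is zero elsewhere. We require that for each $j$, the functions $\epsilon_j$ and $\epsilon_{j+1}$ have the same sum over each of the two $r_j$-orbits in $O_j$. If $m_j$ is odd, these orbits are antipodal, and each contains one pole of $s_j$ and one of $s_{j+1}$. If $m_j$ is even, one orbit contains both poles of $s_j$, and the other contains both poles of $s_{j+1}$. So if all of the $m_j$ are odd, we take every sign to be $+1$. If not, say $m_i$ is even, we give opposite signs to antipodal poles. The requirement then holds whenever $m_j$ is even. It may be met for the other values of $j$ by choosing the signs for $s_{i+1}$, $s_{i+2}$ and $s_i$ in this order.

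Let $b_j=s_j\tau(\epsilon_j)=\tau(\epsilon_j)s_j$. This map is equal to $s_j$ on $A_j$, and is the identity on the discs of radius $\eta'$ about the poles of $s_j$. By the choice of $\eta'$, it preserves $X_{j-1}$ and $X_j$, and \emph{it commutes with $h_j$ on the whole sphere}. The homeomorphisms
\[
g_1=h_1^{-1}(b_1b_2^{-1})h_1,\qquad g_2=(h_2h_1)^{-1}(b_2b_3^{-1})(h_2h_1),\qquad g_3=b_3b_1^{-1}
\]
thus preserve $X$, and since $h_2h_1=h_3^{-1}$,
\[
g_1g_2=b_1(h_2h_1)^{-1}b_3^{-1}(h_2h_1)=b_1b_3^{-1}=g_3^{-1}.
\]
Moreover $b_jb_{j+1}^{-1}=\tau(a_j)r_j$, where $a_j=\epsilon_j-\epsilon_{j+1}\circ r_j^{-1}$. The sum of $a_j$ over each $r_j$-orbit is zero, so $a_j=a_j'-a_j'\circ r_j^{-1}$ for some $a_j'\colon O_j\to\Z$, and then $b_jb_{j+1}^{-1}=\tau(a_j')r_j\tau(a_j')^{-1}$. Consequently $g_j=\phi_jr_j\phi_j^{-1}$, where $\phi_j$ moves no point by more than $3\eta$.

The product of the lifts $\phi_ju_j\phi_j^{-1}$ is $\pm I$, and so is equal to $I$ by~(\ref{it:sign}). These lifts represent braids $\beta_j$ of angle $\theta_j$ with $\beta_1\beta_2\beta_3=1$. Finally, $b_jb_{j+1}^{-1}$ has the same two fixed points as $r_j$, and these do not lie in $X_j$. Hence $\beta_j$ is conjugate to $\alpha_0^{n\theta_j}$.
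\end{proof}

We now turn to the obstruction. It may be regarded as a quantitative form of the fact that Dirac's strings cannot be untangled after a single turn.

\begin{prop}\label{pr:dirac}
If $\beta_1,\ldots,\beta_k\in B_n(\St)$ have angles $\theta_1,\ldots,\theta_k$ and $\beta_1\cdots\beta_k=T_n$, then $\theta_1+\cdots+\theta_k\geq1$.
\end{prop}

\begin{proof}[\textsc{Proof}]
Discarding trivial factors, we may suppose that all of the $\theta_j$ are positive; at least one factor remains. By~\eqref{eq:words}, $\beta_j$ is conjugate to a positive word of length $\theta_j\nu_j(\nu_j-1)$ that involves each of $\sigma_1,\ldots,\sigma_{\nu_j-1}$, where $\nu_j\in\brak{n-1,n}$. Thus $T_n$ is a product of
\[
N=\sum_{j=1}^k\theta_j\nu_j(\nu_j-1)>0
\]
conjugates of $\sigma_1$. As in~\cite{Rud}, such a factorisation is the monodromy of a smooth surface in $\mathbb D^2\times\St$ whose projection onto $\mathbb D^2$ is an $n$-fold branched covering with $N$ branch points. Near each of these, the surface has equation $w=z^2$ in positively oriented local coordinates $w$ and $z$ on the two factors. Since the product is $T_n$, we may arrange that the boundary of the surface is $\brak{(\lambda,\lambda x)\mid \lvert\lambda\rvert=1,\ x\in X}$. Attach a second copy of $\mathbb D^2\times\St$ by the map $(\lambda,z)\mapsto(\lambda,\lambda z)$, and close up the surface with $\mathbb D^2\times X$. We obtain a closed surface $\Sigma$, oriented by its projection, in the non-trivial $\St$-bundle over $\St$.

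This bundle is the blow-up $\C P^2\#\overline{\C P^2}$ with its usual ruling. Let $L$ and $E$ be the classes of a line and of the exceptional curve, so $L^2=1$, $E^2=-1$ and $L\cdot E=0$. The class of a fibre is $L-E$. The Euler class of the vertical tangent bundle is dual to $(3L-E)-2(L-E)=L+E$.

Let $\Sigma'$ be a component of $\Sigma$, of degree $n'$, with $N'$ branch points and of homology class $aL-cE$. Then $n'=a-c$, and the vertical Euler class takes the value $d=a+c$ on $\Sigma'$. The natural map from the vertical bundle to the normal bundle of $\Sigma'$ is an orientation-preserving isomorphism except at the branch points, where it has a simple positive zero. Therefore
\begin{equation}\label{eq:branch}
N'=\Sigma'\cdot\Sigma'-d=(n'-1)d.
\end{equation}

Suppose first that $\Sigma$ is connected. Then $d>0$ by~\eqref{eq:branch}, so $a>\lvert c\rvert$. By the Riemann--Hurwitz formula, the genus $g$ of $\Sigma$ satisfies $2g-2=(n-1)d-2n$, that is,
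\[
g=\tfrac12(a-1)(a-2)-\tfrac12c(c-1).
\]
Ruberman proved that a smoothly embedded, closed, connected, oriented surface in $\C P^2\#\overline{\C P^2}$ of class $aL-cE$, where $a>\lvert c\rvert$, has genus at least $\frac12(a-1)(a-2)-\frac12\lvert c\rvert(\lvert c\rvert-1)$~\cite{Rub}. This forces $c\geq0$, and so $d=n+2c\geq n$. Hence $n(n-1)\leq N\leq n(n-1)\sum_j\theta_j$.

Now suppose that $\Sigma$ is not connected. The transpositions that arise from $\beta_j$ connect $\nu_j$ of the sheets. So every $\nu_j$ is equal to $n-1$, and $\Sigma$ consists of a component of degree $n-1$ and a component of degree $1$. Let $d$ and $d_0$ be the respective values on them of the vertical Euler class. Their intersection number is $\frac12\bigl(d+(n-1)d_0\bigr)$, and is zero, so $n-1$ divides $d$. By~\eqref{eq:branch}, $N=(n-2)d$, so $d>0$. Hence $(n-1)(n-2)\leq N=(n-1)(n-2)\sum_j\theta_j$.
\end{proof}

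\begin{proof}[\textsc{Proof of Theorem~\ref{th:angles}}]
We first deduce from~(\ref{it:su}) the last assertion of the theorem, and thus~(\ref{it:braid}). By adding angles equal to $0$, we may suppose that $k\geq3$. Let $k=3$. If the $u_j$ generate a finite group, we take $X$ to be a union of free orbits of its image in $\SO(3)$. If not, we apply Proposition~\ref{pr:three}.

For $k>3$ we argue by induction. Consider the set of $\theta\in[0,1]$ for which both $(\theta_1,\ldots,\theta_{k-2},\theta)$ and $(\theta,\theta_{k-1},\theta_k)$ satisfy~(\ref{it:ineq}). It is a closed interval with rational endpoints, and is non-empty because it contains the angle of $u_{k-1}u_k$. Choose a rational $\theta$ in it. For all multiples $n$ of a suitable integer, we have relations $\beta_1\cdots\beta_{k-2}\gamma=1$ and $\gamma'\beta_{k-1}\beta_k=1$, where $\beta_j$ is conjugate to $\alpha_0^{n\theta_j}$, and $\gamma$ and $\gamma'$ are conjugate to $\alpha_0^{n\theta}$. As $\alpha_0$ is conjugate to its inverse, we may conjugate the second relation so that $\gamma'=\gamma^{-1}$. Then $\beta_1\cdots\beta_k=1$.

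Conversely, suppose that~(\ref{it:braid}) holds, and let $J$ be of odd cardinality. Replacing $\beta_j$ by $T_n\beta_j$ for all $j\in J$ changes the product to $T_n$, and Proposition~\ref{pr:dirac} yields~\eqref{eq:ineq}.
\end{proof}

To apply Theorem~\ref{th:angles}, we must know which orders are possible in $\SU(2)$. The next lemma is a variant of the determination by Larsen and Lubotzky of the Fuchsian groups that admit a dense representation in $\SO(3)$ that is faithful on finite subgroups~\cite{LL}.

\begin{lem}\label{le:orders}
Let $k\geq3$, let $m_1,\ldots,m_k\geq2$ and let $e\in\brak{0,1}$. Suppose that $(m_1,\ldots,m_k)$ is not a permutation of $(2,4,6)$, $(2,6,6)$ or $(2,6,10)$. Then there exist $u_j\in\SU(2)$ of order $2m_j$ such that $u_1\cdots u_k=(-I)^e$.
\end{lem}

\begin{proof}[\textsc{Proof}]
If the angle of $u$ has denominator $m$, then exactly one of $\pm u$ is of order $2m$ when $m$ is odd, and both are when $m$ is even. Let $\theta(m)$ be the largest fraction in $[0,\frac12]$ whose denominator, in lowest terms, is $m$. Then $\theta(2)=\frac12$, and for $m>2$, $\theta(m)$ is $\frac12-\frac1{2m}$, $\frac12-\frac1m$ or $\frac12-\frac2m$ according as $m$ is odd, a multiple of $4$, or an odd multiple of $2$. So $\theta(m)\geq\frac13$, apart from $\theta(4)=\frac14$, $\theta(6)=\frac16$ and $\theta(10)=\frac3{10}$.

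If all of the $m_j$ are odd then~\eqref{eq:ineq} holds for every choice of $\theta_j$ in $\brak{\theta(m_j),1-\theta(m_j)}$, since each term is at least $\frac13$. Choose the angles that correspond to elements of order $2m_j$. If $e=0$, we are done. If $e=1$, solve the equation with $1-\theta_1$ in place of $\theta_1$, and then change the sign of $u_1$.

Suppose then that some $m_j$ is even. By changing signs, it suffices to satisfy~\eqref{eq:ineq} with any angles $\theta_j\leq\frac12$ of denominators $m_j$. For such angles, \eqref{eq:ineq} just says that each is at most the sum of the others. The choice $\theta_j=\theta(m_j)$ works if $k\geq4$, or if no $m_j$ is equal to $6$. So let $k=3$, $m_1=6$ and $\theta(m_2)\leq\theta(m_3)$. The same choice works if $\theta(m_2)\geq\frac13$. We may thus suppose that $m_2\in\brak{4,6,10}$, and then $m_3\geq3$ by hypothesis. We keep $\theta_1$ and $\theta_2$, and modify $\theta_3$. If $m_2=6$, take $\theta_3=1/m_3$. If $m_2\in\brak{4,10}$, any reduced fraction $\theta_3=a/m_3$ in $[\frac16,\frac5{12}]$ will do, and one is obtained as follows. If $m_3$ is odd, let $a$ be the largest power of $2$ not exceeding $5m_3/12$. If $m_3=2t$ with $t$ odd, let $a=t-2^i$, where $2^i$ is the largest power of $2$ not exceeding $m_3/3$. If $m_3=4t$, let $a$ be $1$, $t+1$ or $t+2$ according as $t=1$, $t$ is even, or $t\geq3$ is odd.
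\end{proof}

\begin{proof}[\textsc{Proof of Theorem~\ref{th:embed}}]
We start with part~(\ref{it:yes}). Either $F$ is a free product of cyclic groups, in which case we denote generators of the finite factors by $c_j$ and their orders by $m_j$, or
\[
F=\Bigl\langle x_1,y_1,\ldots,x_g,y_g,c_1,\ldots,c_k \Bigm| c_j^{m_j}=1,\ \prod_i[x_i,y_i]\prod_jc_j=1\Bigr\rangle,
\]
where $g\geq1$ or $k\geq3$. Every non-trivial torsion element of $F$ is conjugate to a power of some $c_j$. Let $\zeta$ be the involution of $G$. The preimage of $\ang{c_j}$ in $G$ is cyclic, so $c_j$ has a lift of order $2m_j$. A presentation of $G$ is thus obtained by adding the central generator $\zeta$ of order $2$, and by replacing the relations by $c_j^{m_j}=\zeta$ and, in the second case, $\prod_i[x_i,y_i]\prod_jc_j=\zeta^e$ for some $e\in\brak{0,1}$.

We claim that for some $n$ there is a homomorphism $\varphi\colon G\to B_n(\St)$ that sends $\zeta$ to $T_n$, and each $c_j$ to an element of order $2m_j$ that is conjugate to a power of $\alpha_0$. If $F$ is a free product of cyclic groups or if $g\geq1$, send $\zeta$ to $-I$ and each $c_j$ to a diagonal matrix of order $2m_j$. Every diagonal matrix of finite order is the commutator of a diagonal square root and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so this extends to a homomorphism from $G$ to a finite subgroup of $\SU(2)$. We then take $X$ to be a union of free orbits of the image in $\SO(3)$. If $g=0$ and $k\geq3$, take $u_j$ as in Lemma~\ref{le:orders}, apply Theorem~\ref{th:angles} to $(-I)^eu_1,u_2,\ldots,u_k$, and multiply the first braid by $T_n^e$. This proves the claim.

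Let $\overline\varphi\colon F\to\Mod(\St,n)$ be the induced homomorphism, and let $X$ be the set of marked points. Non-trivial torsion elements of $F$ fix no point of $X$. So the stabiliser $F_x$ of each $x\in X$ is torsion free and of finite index, and is thus a free group or the fundamental group of a closed, aspherical, orientable surface. We shall make $\overline\varphi$ injective by inserting braids near the points of $X$.

Choose disjoint parametrised discs centred at these points. Let $\mathcal M$ be the group of isotopy classes of those homeomorphisms of $\St$ that permute the discs and respect the parametrisations. There is an extension
\[
1\to\Z^X\to\mathcal M\to\Mod(\St,n)\to1,
\]
whose kernel is the permutation module generated by the boundary twists~\cite{FM}. It splits over the pure mapping class group, since on a Riemann sphere, two further labelled points determine a non-zero tangent vector at a given point. The obstruction in $H^2(F;\Z^X)$ to lifting $\overline\varphi$ therefore vanishes on a subgroup of finite index, and so is of finite order. But by Shapiro's lemma, $H^2(F;\Z^X)$ is a direct sum of groups $H^2(F_x;\Z)$, which are torsion free. Hence $\overline\varphi$ lifts to a homomorphism $\chi\colon F\to\mathcal M$.

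Fix $x_0\in X$. By~\cite{CW,KK}, for all large $l$ there is an embedding $\iota$ of $F_{x_0}$ in the Artin pure braid group $P_{l-1}\subset P_l$. Place the same configuration of $l$ points, including the centre, in each of the $n$ discs. This gives a homomorphism $P_l^X\rtimes\mathcal M\to\Mod(\St,ln)$. For each $x$ in the orbit of $x_0$, choose $t_x\in F$ such that $t_xx_0=x$, with $t_{x_0}=1$. For $\gamma\in F$, define $\omega(\gamma)\in P_l^X$ by $\omega(\gamma)_x=\iota(t_x^{-1}\gamma t_{\gamma^{-1}x})$ on this orbit, and by $\omega(\gamma)_x=1$ elsewhere. Then $\gamma\mapsto(\omega(\gamma),\chi(\gamma))$ is a homomorphism to the semi-direct product, and we obtain a homomorphism $\psi\colon F\to\Mod(\St,ln)$.

Suppose that $\psi(\gamma)=1$. Then $\gamma$ fixes $X$ pointwise. Forget all of the marked points except the $l$ points in the disc about $x_0$ and one point outside it. The mapping class group of a disc with one marked point is trivial, so the resulting pure mapping class is the image of $\iota(\gamma)$ in $\operatorname{PMod}(\St,l+1)$, which is the quotient of $P_l$ by its full twist. Now $P_{l-1}$ contains no non-trivial power of this full twist, so $\gamma=1$. Thus $\psi$ is injective.

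Let $G'$ be the preimage of $\psi(F)$ in $B_{ln}(\St)$. Its elements preserve the set $X$ of centres. Forgetting the other strings defines a homomorphism $G'\to B_n(\St)$ that sends $T_{ln}$ to $T_n$ and covers $\overline\varphi$. So $G'$ is isomorphic to the pull-back by $\overline\varphi$ of the extension $B_n(\St)\to\Mod(\St,n)$. The existence of $\varphi$ shows that the same is true of $G$. Hence $G\cong G'$. As $l$ may be any sufficiently large integer, part~(\ref{it:yes}) follows.

To prove part~(\ref{it:no}), note that an embedding of $G$ in $B_n(\St)$ would send $\zeta$ to $T_n$, and so would induce an embedding of $F$ in $\Mod(\St,n)$. Suppose that the latter exists. Lift the three standard generators of $F$ to braids $\beta_1,\beta_2,\beta_3$ whose product is trivial. These braids are of finite order, so they have angles $\theta_j$, whose denominators are $(2,4,6)$, $(2,6,6)$ or $(2,6,10)$. Let $\theta_j'=\min(\theta_j,1-\theta_j)$. Since $\theta_1=1-\theta_1=\frac12$, the index $1$ may be used to adjust the parity of $J$ in~\eqref{eq:ineq}, and Theorem~\ref{th:angles} gives $\theta_2'+\theta_3'\geq\frac12$. But in the three cases, this sum is at most $\frac14+\frac16$, $\frac16+\frac16$ and $\frac16+\frac3{10}$ respectively, each of which is less than $\frac12$. This contradiction completes the proof.
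\end{proof}

\begin{rem}
The three exceptional groups have only cyclic finite subgroups, and have subgroups of finite index that embed in Artin pure braid groups. So these two properties together do not suffice for a group to embed in some $\Mod(\St,n)$. We have not determined the exact set of values of $n$ in Theorem~\ref{th:embed}(\ref{it:yes}), as was done for finite groups in~\cite{GG1,GG2}. For instance, Proposition~\ref{pr:three} provides a non-trivial homomorphism from the triangle group $(2,3,7)$ to $\Mod(\St,n)$ for every sufficiently large multiple $n$ of $84$, but we do not know the least $n$ for which this group embeds.
\end{rem}

\end{document}
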